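# Riesz Equilibrium for Multiple Sources on the Sphere: All Exceptional Cases and Overlapping Caps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brauchart, Dragnev, Saff and Womersley showed that, for $s=d-2$, weak point charges on $\mathbb S^d$ clear disjoint spherical caps and leave the Riesz $s$-equilibrium measure uniform elsewhere. We find all exponents $0\le s<d$ for which these two conclusions hold. The measure is exactly uniform away from weak charges if and only if $d-s$ is an even integer. Unless the charges lie on one axis, the support can be the exterior of separated caps about the charges only for $s=d-2$ and $s=d-4$. In both cases we give the measure and the exact condition on the charges. For $s=d-2$, $d\ge3$, we also treat overlapping caps. Two charges then leave a topological ball with real-analytic boundary, and on $\mathbb S^4$ we parametrize the boundary for any number of charges on half of a great circle.

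## 1 Introduction

Let $\sigma$ be the normalized surface measure on $\mathbb S^d\subset\mathbb R^{d+1}$, $d\ge2$. Let $\omega_d$ be the area of $\mathbb S^d$, put $A:=\omega_{d-1}/\omega_d$, and write $B(a,r):=\{x\in\mathbb S^d:|x-a|<r\}$. We use the kernels $k_s(x,y)=|x-y|^{-s}$ for $0<s<d$ and $k_0(x,y)=\log(1/|x-y|)$. The potential and the energy of a measure $\mu$ are
$$U^\mu(x):=\int k_s(x,y)\,d\mu(y),\qquad \mathcal I(\mu):=\int U^\mu\,d\mu .$$
Charges $q_1,\dots,q_m>0$ at distinct points $a_1,\dots,a_m\in\mathbb S^d$ produce the external field
$$Q:=U^\nu,\qquad \nu:=\sum_i q_i\delta_{a_i},\qquad q:=\sum_i q_i .$$
The equilibrium measure $\mu_Q$ minimizes $\mathcal I(\mu)+2\int Q\,d\mu$ among probability measures on $\mathbb S^d$.

**Proposition 1** ([11], [5, Proposition 1]). *For $0\le s<d$ the measure $\mu_Q$ exists, is unique and has finite energy. Its support $S_Q$ contains no $a_i$. For a constant $F_Q$, the function*
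$$u_Q:=U^{\mu_Q}+Q-F_Q$$
*is nonnegative quasi-everywhere and nonpositive on $S_Q$. These inequalities characterize $\mu_Q$ among probability measures of finite energy.*

The main theorems of Brauchart, Dragnev, Saff and Womersley [5] concern $s=d-2$. For weak charges they identify $\mu_Q$ as a multiple of $\sigma$ on the exterior of disjoint caps centered at the $a_i$. The support for overlapping caps is left there as an open problem.

The later work that we know of treats $d=2$, $s=0$. Legg and Dragnev [18] identified the complement of the support with a union of quadrature domains. Explicit solutions were found by Criado del Rey and Kuijlaars [9, 10] for symmetric configurations, and by Byun, Forrester and Lahiry [6] for two charges. Axially symmetric fields with $d-2\le s<d$ had been studied in [3].

We extend the theorems of [5] in two directions. The first is the exponent, including the range $s<d-2$, where the balayage used in [5] is unavailable. Uniformity away from the charges holds exactly for $s=d-2,d-4,d-6,\dots$ (Theorem 1). Separated caps occur, outside the axially symmetric case, exactly for $s=d-2$ and $s=d-4$ (Theorem 2). The second direction is the size of the charges. For $s=d-2$ and $d\ge3$ we describe the support after the caps have merged (Theorem 3). On $\mathbb S^4$ we solve the problem of [5] for any two charges, up to a finite system of equations for the parameters (Theorem 4).

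Section 2 collects the tools. Section 3 deals with uniformity and Section 4 with caps. Section 5 treats overlapping caps and ends with the cases that remain open.

## 2 The Inverse Operator and an Abel Identity

Put $\kappa:=(d-s)/2$. We identify a function $f$ with the measure $f\sigma$. The pairing between the Sobolev spaces $H^{-\kappa}$ and $H^\kappa$ is written $\langle\cdot,\cdot\rangle$, and $c$ denotes positive constants that may change from line to line.

By the Funk–Hecke formula, the kernel $|x-y|^{-z}$, $\operatorname{Re}z<d$, multiplies spherical harmonics of degree $n$ by
$$\frac{\Gamma(d)\,\Gamma((d-z)/2)}{2^z\,\Gamma(d/2)\,\Gamma(z/2)}\cdot\frac{\Gamma(n+z/2)}{\Gamma(n+d-z/2)}.\tag{1}$$
Let $P$ be the operator with multipliers $c\,\Gamma(n+\frac d2+\kappa)/\Gamma(n+\frac d2-\kappa)$. We normalize it so that $PU^\rho=\rho$ if $s>0$, and $PU^\rho=\rho-\rho(\mathbb S^d)\sigma$ if $s=0$. The form $\langle Pf,f\rangle$ is nonnegative, and it is comparable to $\|f\|_{H^\kappa}^2$ when $f$ has mean zero.

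If $\kappa=k$ is an integer, then $P$ is the differential operator
$$P=c\prod_{j=1}^k\Big(-\Delta+(\tfrac d2+j-1)(\tfrac d2-j)\Big).$$
If $\kappa$ is not an integer, continue (1) analytically to $z=d+2\kappa$. This shows that on any open set where $f\in L^1$ vanishes,
$$Pf(x)=\frac{c}{\Gamma(-\kappa)}\int J(x,y)f(y)\,d\sigma(y),\qquad J(x,y):=|x-y|^{-d-2\kappa}.\tag{2}$$
With $r=|x-y|\in(0,2]$ and $z=d+2\kappa$ we have
$$\Delta r^{-z}=z\,r^{-z-2}\big[(z+2-d)(1-r^2/4)+d\,r^2/4\big]>0.\tag{3}$$
So if $f\ge0$ and $f\ne0$, the function (2) is not constant on any open set.

**Definition.** Let $C>0$. A function $u\in L^1$ is a *solution for $(\nu,C)$* if

- $u\ge0$ a.e.,
- $\lambda:=Pu-\nu+C\sigma$ is a nonnegative measure of finite energy whose support contains no charge of $\nu$,
- $\langle\lambda,u\rangle=0$.

The pairing makes sense because $\lambda\in H^{-\kappa}$ and $u=U^{\lambda+\nu}+\text{const}$ is locally in $H^\kappa$ away from the charges. By mollification, $\langle\lambda,f\rangle\ge0$ for every nonnegative $f\in H^\kappa$. In particular, $\langle\lambda,\chi u\rangle=0$ for smooth $0\le\chi\le1$.

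By Proposition 1, $u_Q$ is a solution for $(\nu,C_Q)$ with $\lambda=\mu_Q$. Here $C_Q=F_Q/\mathcal I(\sigma)$ if $s>0$, and $C_Q=1+q$ if $s=0$. Since $F_Q=\mathcal I(\mu_Q)+\int Q\,d\mu_Q$, we always have $C_Q>1$.

**Lemma 1.** *Let $u,u'$ be solutions for $(\nu,C)$ and $(\nu,C')$, with measures $\lambda,\lambda'$. If $C=C'$, or if $\lambda$ and $\lambda'$ have equal mass, then $\lambda=\lambda'$. If moreover $\lambda\neq0$, then $u=u'$.*

*Proof.* We have $u-u'=U^{\lambda-\lambda'}+\text{const}$, where either the constant or the mass of $\lambda-\lambda'$ is zero. Hence
$$\mathcal I(\lambda-\lambda')=-\langle\lambda,u'\rangle-\langle\lambda',u\rangle\le0,$$
so $\lambda=\lambda'$. Pairing the constant $u-u'$ with $\lambda$ gives the last claim. ∎

We shall need a smooth truncation $Q_r$ of $Q$. Fix a smooth nondecreasing $\phi$ that is constant near $0$, with $\phi(t)\ge t$ everywhere and $\phi(t)=t$ for $t\ge1$. Then $Q_r$ is obtained from $Q$ by replacing each $|x-a_i|$ with $r\phi(|x-a_i|/r)$.

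Now fix $a\in\mathbb S^d$, and let $y\in\mathbb R^d$ be the stereographic coordinate with origin at $a$. The set $|y|^2<\tau$ is the cap $B(a,r(\tau))$, where $r(\tau)^2=4\tau/(1+\tau)$. Let $Y$ be a homogeneous harmonic polynomial of degree $\ell$ on $\mathbb R^d$, and set $n:=d+2\ell$.

Suppose $u\in L^1$ and $\rho=Pu$ is a signed measure. Put $v:=(1+|y|^2)^{-s/2}u$. Let $V(\tau)\,d\tau$ be the image of $v(y)Y(y)|y|^{2-n}dy$ under $y\mapsto|y|^2$, and let
$$M(\tau):=\frac1{\Gamma(\kappa)}\int_{|y|^2<\tau}(\tau-|y|^2)^{\kappa-1}\,Y(y)\,(1+|y|^2)^{s/2}\,d\rho(y).$$

**Lemma 2.** *If $\kappa=k$ is an integer, then, as distributions on $(0,\infty)$,*
$$M=c\,\tau^{n/2-1+k}(-d/d\tau)^kV .$$
*If $\kappa$ is not an integer, then on every open interval where $V$ vanishes,*
$$M(\tau)=\frac{c}{\Gamma(-\kappa)}\,\tau^{n/2-1+\kappa}\int_\tau^\infty(t-\tau)^{-\kappa-1}V(t)\,dt .$$

*Proof.* For $\psi\in C_c^\infty(0,\infty)$ put
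$$\varphi(y):=\frac{Y(y)}{\Gamma(\kappa)}\int_{|y|^2}^\infty(\tau-|y|^2)^{\kappa-1}\psi(\tau)\,d\tau\in C_c^\infty(\mathbb R^d).$$
Let $D^\kappa$ be the Riemann–Liouville derivative based at $0$. The classical factorization of the fractional Laplacian (see [19]) gives, with $t=|y|^2$,
$$(-\Delta)^\kappa\varphi=4^\kappa\,Y(y)\,t^{1-n/2}D^\kappa\big(t^{n/2-1+\kappa}\psi\big).$$
Indeed, Bochner's relation reduces this to radial functions on $\mathbb R^n$, and Mellin inversion reduces it to the formula
$$(-\Delta)^\kappa t^z=4^\kappa\frac{\Gamma(z+n/2)\Gamma(\kappa-z)}{\Gamma(z+n/2-\kappa)\Gamma(-z)}\,t^{z-\kappa},\qquad -\tfrac n2<\operatorname{Re}z<0,\quad t>0 .$$
The stereographic formula for $|x-x'|$ gives the usual conformal covariance
$$P\big[(1+|y|^2)^{s/2}\varphi\big]=c\,(1+|y|^2)^{d/2+\kappa}(-\Delta)^\kappa\varphi .$$
Testing $Pu=\rho$ with $(1+|y|^2)^{s/2}\varphi$ therefore yields
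$$\int\psi M\,d\tau=c\int V\,D^\kappa(t^{n/2-1+\kappa}\psi)\,dt .$$
This is the first claim. For the second, let $\chi$ be a test function. Then $D^\kappa\chi(t)$ vanishes to the left of $\operatorname{supp}\chi$, and equals $\Gamma(-\kappa)^{-1}\int(t-\tau)^{-\kappa-1}\chi(\tau)\,d\tau$ to the right of it. ∎

For $Y=1$, the function $V(\tau)$ is a positive multiple of the mean of $v$ over $|y|^2=\tau$. In the variable $t=|y|^2$ we have $d\sigma=2^{d-1}A\,t^{d/2-1}(1+t)^{-d}dt$. Suppose $a=a_i$ and $\rho=q_i\delta_{a_i}-C\sigma$ on $|y|^2<\tau$. Then Euler's integral shows that $M(\tau)$ equals
$$M_i(\tau):=\frac{q_i\tau^{\kappa-1}}{\Gamma(\kappa)}\Big(1-\frac{r(\tau)^d}{\epsilon_i^d}\Big),\qquad \epsilon_i^d:=\frac{2q_i\,\Gamma(\kappa+d/2)}{A\,C\,\Gamma(\kappa)\Gamma(d/2)}.\tag{4}$$

## 3 Exact Screening

**Theorem 1.** *Let $d\ge2$ and $0\le s<d$.*

(a) *Suppose $d-s$ is an even integer. There is $\Lambda=\Lambda(d,s)$ such that $\mu_Q=C_Q\sigma$ outside the closed caps of radius $\Lambda q^{1/d}$ about the $a_i$. If these caps are pairwise disjoint, then*
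$$\mu_Q=C_Q(\sigma+\eta_1+\dots+\eta_m).$$
*The signed measure $\eta_i$ depends only on $a_i$ and $q_i/C_Q$. It is invariant under rotations about $a_i$ and is supported within distance $\Lambda(q_i/C_Q)^{1/d}$ of $a_i$.*

(b) *For every other $s$, and for all charges, there is no nonempty open set on which $\mu_Q$ is a positive multiple of $\sigma$.*

Part (a) covers the logarithmic energy on every sphere of even dimension. It rests on the next lemma. In place of a maximum principle we use an energy method, of the kind that Bernis [1] applied to higher-order equations.

**Lemma 3.** *Let $\kappa=k$ be an integer. A solution $u$ for $(\nu,C)$ vanishes a.e. at distance greater than $\Lambda(q/C)^{1/d}$ from the charges.*

*Proof.* Dividing by $C$, we may take $C=1$. Put $r=q^{1/d}$. We may assume that $r$ is small, since otherwise the claim is empty for large $\Lambda$. All constants below depend only on $d$ and $k$.

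Let $E(f):=\langle Pf,f\rangle+\|f\|_1$. Splitting the harmonic expansion of $f$ at degree $1/\delta$ gives
$$\|\nabla^jf\|_2^2\le c\,\delta^{-2j}\big(\delta^{2k}\langle Pf,f\rangle+\delta^{-d}\|f\|_1^2\big),\qquad 0\le j\le k,\quad 0<\delta\le1.\tag{5}$$

*A global bound.* The function $f_0:=u-Q+Q_r$ lies in $H^k$ and satisfies $Pf_0=\lambda-\sigma+\nu_r$, where $\nu_r:=\nu-P(Q-Q_r)$. Since $P$ is local, the $i$th term of $\nu_r$ is supported in $\overline{B(a_i,r)}$, and it is bounded by $cq_ir^{-d}$. Thus $\|\nu_r\|_2\le cr^{d/2}$. Also $Q-Q_r\ge0$ and $\|Q-Q_r\|_1\le cr^{d+2k}$. Consequently $\langle\lambda,f_0\rangle\le0$ and $\int f_0\,d\sigma\ge\|f_0\|_1-cr^{d+2k}$.

Pair the equation with $f_0$, and use (5) with $j=0$ and $\delta=Lr$. This gives
$$E(f_0)\le cr^{d/2}\|f_0\|_2+cr^{d+2k}\le cL^kr^{k+d/2}E(f_0)^{1/2}+cL^{-d/2}E(f_0)+cr^{d+2k}.$$
Fixing $L$ large, we get $E(f_0)\le cr^{d+2k}$.

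*A local bound.* Let $0\le\chi\le1$ be a cutoff supported away from the charges, with $|\nabla^j\chi|\le c_j\delta^{-j}$ for some $\delta\le1$. Then $\langle Pu,\chi^2u\rangle=-\int\chi^2u\,d\sigma$. Moreover,
$$\langle P(\chi u),\chi u\rangle-\langle Pu,\chi^2u\rangle=-\tfrac12\big\langle[\chi,[\chi,P]]u,u\big\rangle ,$$
and the double commutator has order $2k-2$. After integration by parts,
$$\langle P(\chi u),\chi u\rangle+\int\chi^2u\,d\sigma\le c\sum_{j<k}\delta^{2j-2k}\|\nabla^ju\|^2_{L^2(\operatorname{supp}\chi)}.\tag{6}$$

*Iteration.* Let $x_0$ be at distance at least $3R$ from the charges, where $r\le R\le1$. For $n\ge1$ choose a cutoff $\chi_n$ at scale $2^{-n}R$, equal to $1$ on $B(x_0,R+2^{-n}R)$ and supported in $B(x_0,R+\frac32\,2^{-n}R)$. Put $f_n:=\chi_nu$, and write $E_n:=E(f_n)$ for $n\ge0$.

Apply (6) to $\chi_{n+1}$. Apply it also to a cutoff that equals $1$ on $\operatorname{supp}\chi_{n+1}$ and is supported in $B(x_0,R+2^{-n}R)$, where $u=f_n$. Together these give
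$$E_{n+1}\le c\sum_{j<k}(2^n/R)^{2k-2j}\|\nabla^jf_n\|_2^2 .$$
Put $e_n:=E_n/R^{d+2k}$. As long as $e_n\le1$, inequality (5) with $\delta^{d+2k}=E_n$ yields
$$e_{n+1}\le c\,4^{kn}e_n^{1+2/(d+2k)},\qquad e_0\le c\,(r/R)^{d+2k}.$$
If $R/r$ is a large enough constant, then $e_n\to0$. Hence $u=0$ a.e. in $B(x_0,R)$. ∎

*Proof of Theorem 1.* (a) The first claim follows from Lemma 3, the bound $C_Q>1$ and the locality of $P$.

If the caps are disjoint, let $u_i$ equal $u_Q$ on the $i$th cap and $0$ elsewhere. By locality, $u_i$ is a solution for $(q_i\delta_{a_i},C_Q)$. Its measure $\lambda_i$ equals $\mu_Q$ on that cap and $C_Q\sigma$ elsewhere. By Lemma 1, $u_i/C_Q$ is the only solution for $((q_i/C_Q)\delta_{a_i},1)$, so it is rotation invariant. Take $\eta_i=\lambda_i/C_Q-\sigma$ and apply Lemma 3 to $u_i$.

(b) Such an open set would lie in $S_Q$. On it, $u_Q$ would vanish a.e. and $Pu_Q$ would be constant. This contradicts (2) and (3). ∎

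**Remark.** The order of the radius in Lemma 3 is optimal. For a single charge and $Y=1$ we have $M\ge M_1>0$ while $r(\tau)<\epsilon_1$. By Lemma 2, $u$ then vanishes on no zone inside $B(a_1,\epsilon_1)$.

## 4 Supports Bounded by Spherical Caps

For $C>0$ define
$$\begin{aligned}
\epsilon_i^d&=\frac{d\,q_i}{AC},& b_i&=0 &&\text{if } s=d-2,\\
\epsilon_i^d&=\frac{d(d+2)\,q_i}{2AC},& b_i&=\frac d2\,q_i\Big(1-\frac{\epsilon_i^2}4\Big)^{d/2-1}&&\text{if } s=d-4 .
\end{aligned}$$
These radii agree with (4). We consider only values of $C$ for which all $\epsilon_i<2$. Let $\beta_i$ be the uniform probability measure on $\partial B(a_i,\epsilon_i)$, and let $\Sigma:=\mathbb S^d\setminus\bigcup_iB(a_i,\epsilon_i)$. The constant $C$ is subject to the mass equation
$$C\Big(1-\sum_i\sigma(B(a_i,\epsilon_i))\Big)+\sum_ib_i=1.\tag{7}$$

**Theorem 2.** *Let $d\ge2$ and $0\le s<d$.*

(a) *Let $s\in\{d-2,d-4\}$. If $C$ solves (7) and the caps $B(a_i,\epsilon_i)$ are pairwise disjoint, then*
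$$\mu_Q=C\,\sigma|_\Sigma+\sum_ib_i\beta_i,\qquad S_Q=\Sigma .$$
*Such a $C$ exists whenever the charges are sufficiently small.*

(b) *Conversely, suppose that the $a_i$ do not all lie on one line through the origin. Suppose also that $S_Q$ is the complement of caps $B_i=B(a_i,r_i)$, $1\le i\le m$, with pairwise disjoint closures. Then $s\in\{d-2,d-4\}$, the constant $C=C_Q$ solves (7), and $r_i=\epsilon_i$.*

**Remark.** For $s=d-2$, part (a) is the result of [5]. For the logarithmic energy on $\mathbb S^4$ it reads
$$\epsilon_i=2\Big(\frac{q_i}{1+q}\Big)^{1/4},\qquad \mu_Q=(1+q)\,\sigma|_\Sigma+\sum_i2q_i\Big(1-\sqrt{\frac{q_i}{1+q}}\Big)\beta_i .$$
Concentration of mass on spheres is also known for radial fields in $\mathbb R^d$; see [8]. Part (b) needs no smallness of the charges. The axially symmetric case has to be excluded, since one charge clears a cap for every $d-2\le s<d$ [3].

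*Proof of (a).* Let $k=\kappa\in\{1,2\}$, let $r(\tau_i)=\epsilon_i$, and put
$$\rho_i:=q_i\delta_{a_i}-C\sigma|_{B(a_i,\epsilon_i)}+b_i\beta_i .$$
Form $M$ from $\rho_i$ with $Y=1$. On $(0,\tau_i)$ we have $M=M_i>0$, and $M_i(\tau_i)=0$. For $k=1$ it follows that $M=0$ beyond $\tau_i$. For $k=2$ the function $M$ is continuous, and beyond $\tau_i$ it is affine with slope
$$M_i'(\tau_i)+b_i(1+\tau_i)^{s/2}=-\frac{d\,q_i}{2(1+\tau_i)}+b_i(1+\tau_i)^{s/2}=0 .$$
So $M=0$ beyond $\tau_i$ in both cases. When $s=0$, this shows that $\rho_i$ has mass zero. Thus $PU^{\rho_i}=\rho_i$ for every $s$.

Apply Lemma 2 to $U^{\rho_i}$. Beyond $\tau_i$ the function $V$ is a bounded polynomial, hence a constant, and the constant is zero if $s>0$. So after subtracting a constant from $U^{\rho_i}$ when $s=0$, we obtain a function $u_i$ that vanishes off $B(a_i,\epsilon_i)$. Integrating $M>0$ inward from $\tau_i$ shows that $u_i>0$ in the cap.

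The stated measure $\mu$ is nonnegative, has mass one and finite energy, and satisfies $\mu+\nu-C\sigma=\sum\rho_i$. Hence $U^\mu+Q=\sum u_i+\text{const}$, and Proposition 1 gives $\mu=\mu_Q$.

Finally, for $\frac12\le C\le2$ the left side of (7) is $C+O(q)$, and $\epsilon_i=O(q^{1/d})$. The intermediate value theorem gives the last claim. ∎

*Proof of (b).* Write $u=u_Q$, $\mu=\mu_Q$, $C=C_Q$, and now let $r(\tau_i)=r_i$. The function $u$ vanishes a.e. on a zone just outside each $B_i$.

*Step 1: $\kappa=k$ is an integer.* Apply Lemma 2 at $a_i$ with $Y=1$. Then $M=M_i$ to the left of $\tau_i$, and $M=0$ just to the right of $\tau_i$.

If $k\ge2$, then $M\in C^{k-2}$, so $M_i(\tau_i)=0$. A positive zero of $M_i$ is simple, which excludes $k\ge3$. If $k=1$, then $M$ can only jump upward at $\tau_i$, so $M_i(\tau_i)\le0$. On the other hand, $V\ge0$ forces $M_i(\tau_i)\ge0$.

Thus $k\in\{1,2\}$ and $r_i=\epsilon_i$. By locality, $\mu=C\sigma$ in the interior of $S_Q$. The vanishing of $M$ to the right of $\tau_i$ then gives $\mu(\partial B_i)=b_i$. So (7) holds.

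From now on $\kappa$ is not an integer, and we derive a contradiction.

*Step 2: reduction to $m=2$.* Apply Lemma 2 at $a_1$ with $\ell\ge1$. For $\tau$ slightly above $\tau_1$, only the part of $\mu$ on $\tau_1\le|y|^2<\tau$ contributes to $M(\tau)$.

We claim that $M(\tau_1+)=0$. This is immediate if $\kappa>1$. If $\kappa<1$, then (2) shows that $\mu\le C\sigma$ in the interior of $S_Q$. Hence $M(\tau)=\alpha(\tau-\tau_1)^{\kappa-1}+O((\tau-\tau_1)^\kappa)$ for some $\alpha$. By Lemma 2 the limit $M(\tau_1+)$ is finite, so $\alpha=0$. This proves the claim, and Lemma 2 now gives
$$\int_{|y|^2>\tau_1}Y\Big(\frac y{|y|^2}\Big)\,\frac{v(y)\,|y|^{2-d}}{(|y|^2-\tau_1)^{\kappa+1}}\,dy=0\qquad(\ell\ge1).\tag{8}$$

In the variable $y/|y|^2$, the weight in (8) defines a finite positive measure $\theta$. It lives on the $m-1$ disjoint closed balls corresponding to $\overline{B_2},\dots,\overline{B_m}$, and it charges each of them. By (8), $\int p\,d\theta=p(0)\,\theta(\mathbb R^d)$ for every harmonic polynomial $p$.

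Suppose one of these balls omits $0$. The union of the balls and $\{0\}$ has connected complement. By Runge's theorem for harmonic functions, we can take $p$ uniformly close to $1$ on that ball, and close to $0$ on the other balls and at $0$. This is impossible. So every ball contains $0$, and therefore $m=2$. By hypothesis, $a_1$ and $a_2$ are linearly independent.

*Step 3: $m=2$ and $\kappa<1$.* We use the antisymmetric maximum principle, as in [15]. Let $e$ be the component of $a_2$ orthogonal to $a_1$. Let $x^*$ be the reflection of $x$ in $e^\perp$, and let $\mathbb H:=\{x\in\mathbb S^d:e\cdot x>0\}$. Put $\varphi(x):=u(x)-u(x^*)$ and $\psi:=\varphi^-1_{\mathbb H}$.

The singularity of $u$ at $a_1$ cancels in $\varphi$, and $\psi$ vanishes near $a_2$ and $a_2^*$. For $\kappa<1$, the form of $P$ is a positive combination of
$$\int fg\,d\sigma\qquad\text{and}\qquad\iint(f(x)-f(y))(g(x)-g(y))J(x,y)\,d\sigma\,d\sigma .$$
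Since $\varphi$ is odd and $J(x,y)\ge J(x,y^*)$ on $\mathbb H\times\mathbb H$, we have $\psi\in H^\kappa$ and
$$\langle P\varphi,\psi\rangle+\langle P\psi,\psi\rangle=-c\iint_{\mathbb H\times\mathbb H}\psi(x)\big[\varphi^+(y)J(x,y)-\varphi(y)J(x,y^*)\big]\,d\sigma\,d\sigma\le0 .$$
Let $\mu^*$ be the reflection of $\mu$. Then $\langle P\varphi,\psi\rangle=\langle\mu-\mu^*,\psi\rangle\ge0$, because $0\le\psi(x)\le u(x^*)$. Hence $\psi=0$.

Thus $\varphi\ge0$ on $\mathbb H$, and $\varphi>0$ near $a_2$. This contradicts (8) with $Y(y)=e\cdot y$.

*Step 4: $m=2$ and $\kappa>1$.* Now $d\ge3$, so there are orthonormal vectors $e_1,e_2$ orthogonal to $a_1,a_2$. Let $X_j$ generate the rotations of the plane spanned by $e_j$ and the line $a_j^\perp\cap\operatorname{span}(a_1,a_2)$. These rotations fix $a_j$.

By uniqueness, $u$ depends only on $\xi_1=a_1\cdot x$ and $\xi_2=a_2\cdot x$. On such functions, $X_1X_2=X_2X_1$ is a nonzero multiple of $(e_1\cdot x)(e_2\cdot x)\,\partial_{\xi_1}\partial_{\xi_2}$. Put $\tilde u:=u-Q+Q_r$, with $r$ so small that $\tilde u\ge0$ a.e. and $\tilde u=u$ near $S_Q$. Then
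$$w:=X_1X_2u=X_1X_2\tilde u$$
is supported in $\overline{B_1}\cup\overline{B_2}$, and $Pw=X_1X_2\mu$ vanishes in $B_1\cup B_2$.

We claim that $w\in H^\kappa$. Write $P\tilde u=\mu+g$ with $g$ smooth. For a rotation $O$ let $\delta_Of:=f-f\circ O$. Since $\langle\delta_O\mu,\delta_O\tilde u\rangle\le0$, we have
$$\langle P\delta_O\tilde u,\delta_O\tilde u\rangle\le\langle\delta_Og,\delta_O\tilde u\rangle .$$
So the difference quotients of $\tilde u$ are bounded in $H^\kappa$, and $X_j\tilde u\in H^\kappa$.

Let $w_1$ be the part of $X_2\tilde u$ supported in $\overline{B_1}$. By (2), $Pw_1$ agrees in $B_1$ with a function $g_1\in C^\infty(\mathbb S^d)$. Recall that $C_c^\infty(B_1)$ is dense among the $H^\kappa$ functions supported in $\overline{B_1}$. For rotations $O$ about $a_1$ we therefore have
$$\langle P\delta_Ow_1,\delta_Ow_1\rangle=\langle\delta_Og_1,\delta_Ow_1\rangle .$$
Hence $X_1w_1\in H^\kappa$. The same argument on $B_2$, with the indices exchanged, proves the claim.

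By the same density, $\langle Pw,w\rangle=0$, so $w=0$. Thus $u=f_1(\xi_1)+f_2(\xi_2)$ on the open ellipse of values of $(\xi_1,\xi_2)$. Since $u$ vanishes just outside $B_1$, the function $f_2$ is constant on an interval of values that $\xi_2$ takes in $B_1$. As $u$ is real-analytic in $B_1\setminus\{a_1\}$, it depends only on $\xi_1$ there. Likewise it depends only on $\xi_2$ in $B_2$.

On $B_1\setminus\{a_1\}$ we have $P(u1_{B_2})=-C-P(u1_{B_1})$. The left side depends only on $\xi_2$ and the right side only on $\xi_1$. So both are constant on an open set, contrary to (2) and (3). ∎

## 5 Overlapping Regions of Electrostatic Influence

In this section $d\ge3$ and $s=d-2$, and the charges have any size. Then $P=cN_d$, where $N_d:=-\Delta_{\mathbb S^d}+d(d-2)/4$. A *hole* is a component of $\{u_Q>0\}$.

Write $x=(x',x'')\in\mathbb R^2\times\mathbb R^{d-1}$ and $\pi(x):=x'$. We identify the great circle $\mathbb T:=\{x''=0\}$ with the boundary of the closed unit disc $\pi(\mathbb S^d)$. An *optimal $N$-point configuration* is a minimizer of $\sum_{i\ne j}[k_s(x_i,x_j)+Q(x_i)+Q(x_j)]$.

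**Theorem 3.** (a) *We have $\mu_Q=C_Q\,\sigma|_{S_Q}$. Either the hypothesis of Theorem 2(a) holds, or some hole contains at least two charges.*

(b) *Let the charges lie in a closed half of $\mathbb T$. Then $S_Q=\pi^{-1}(D)$ for a convex body $D$ in the disc. The boundary of $S_Q$ is real-analytic except at the isolated points of $D\cap\mathbb T$, of which there are at most $m-1$. Every optimal $N$-point configuration, $N\ge2$, lies in $S_Q$.*

(c) *If $m=2$ and the hypothesis of Theorem 2(a) fails, then $S_Q$ is homeomorphic to a closed $d$-ball, and its boundary is a real-analytic hypersurface.*

**Remark.** The convexity in (b) is a counterpart of a planar theorem of Gustafsson and Sakai [13]; see also [14]. Our proof uses the classical fact that differentiation raises the dimension by two. The same fact is used to preserve convexity in [2].

*Proof.* (a) Write $C=C_Q$. Let $\nu_j:=c_j\sum_iq_i(1+a_i\cdot x)^j$, normalized to have mass $q$, and let $\Theta_j(t):=C(1-e^{-jt})$. The equation
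$$Pw_j+\Theta_j(w_j)=\nu_j\tag{9}$$
has the subsolution $0$ and a constant supersolution. So it has a smooth solution $w_j\ge0$, which is unique by the maximum principle.

Along a subsequence, $\Theta_j(w_j)$ converges weak-$*$ to a function $g$ with $0\le g\le C$. Then $w_j\to w:=Q-U^g$ locally uniformly off the charges, and $g=C$ a.e. where $w>0$. So $w$ is a solution for $(\nu,C)$, and $w=u_Q$ by Lemma 1.

Thus $\mu_Q$ has bounded density. Off the charges, $u_Q$ is $C^1$ and locally in $W^{2,p}$ for all $p<\infty$. Hence $Pu_Q=0$ a.e. on $\{u_Q=0\}$, which gives $\mu_Q=C\sigma|_{\{u_Q=0\}}=C\sigma|_{S_Q}$.

Every hole contains a charge, since $Pu_Q=-C$ is impossible at a positive maximum. Suppose a hole $W$ contains only $a_i$. As $u_Q$ and its gradient vanish on $\partial W$, the function $u_Q1_W$ is a solution for $(q_i\delta_{a_i},C)$. By Lemma 1 it is rotation invariant, so $W$ is a cap. By Lemma 2, (4) and the vanishing of the gradient, its radius is $\epsilon_i$. If all holes are of this kind, the hypothesis of Theorem 2(a) holds.

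(b) By symmetry and Whitney's theorem on even functions, $w_j=f\circ\pi$ with $f$ smooth on the closed disc. On functions of $x'$ we have
$$N_d=-\Delta_{x'}+(\mathcal E+\tfrac d2)(\mathcal E+\tfrac d2-1),\qquad \mathcal E:=x'\cdot\nabla .$$
Hence $\partial_eN_d=N_{d+2}\,\partial_e$ for every $e\in\mathbb R^2$. Differentiating (9) twice gives
$$cN_{d+4}f_{ee}+\Theta_j'(f)f_{ee}=(\nu_j)_{ee}-\Theta_j''(f)f_e^2\ge0 .$$
Regarded as a smooth function on $\mathbb S^{d+4}$, $f_{ee}$ therefore has no negative minimum. So $f$ is convex. Differentiating once shows in the same way that $f_e\ge0$ when $e\cdot a_i\ge0$ for all $i$. By hypothesis, such an $e\ne0$ exists.

Both properties pass to $u_Q$. Thus $\{u_Q=0\}=\pi^{-1}(D)$ with $D$ closed and convex. By (a), $D$ has interior points and $S_Q=\pi^{-1}(D)$. Optimal configurations lie in $\{u_Q\le0\}$ by [4, Corollary 13], and this set is $S_Q$.

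Moving interior points of $D$ in the direction $-e$ shows that $D\cap\mathbb T$ contains a nondegenerate arc. Radial projection from an interior point of $D$ matches the holes with the arcs of $\mathbb T\setminus D$. There are at most $m$ holes, so $D\cap\mathbb T$ has at most $m$ components and at most $m-1$ isolated points.

In stereographic coordinates near $\partial S_Q$ we have $v\ge0$ and $\Delta v=\gamma\,1_{\{v>0\}}$, with $\gamma$ positive and real-analytic. For this equation, the free boundary is real-analytic near each point where $\{v=0\}$ has positive density (Caffarelli [7]; Kinderlehrer and Nirenberg [17]). Off $\mathbb T$ the density is positive, because $\pi$ is a submersion and $D$ is a convex body. It is also positive at an endpoint of a nondegenerate arc of $D\cap\mathbb T$, because $S_Q$ contains the cap lying over the convex hull of that arc.

(c) Any two charges lie on half of a great circle. By (a) there is only one hole, so $D\cap\mathbb T$ is a single nondegenerate arc. By (b), $\partial S_Q$ is real-analytic. The pair $(D,D\cap\mathbb T)$ is homeomorphic to a half-disc with its diameter, so $\pi^{-1}(D)$ is a closed ball. ∎

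Now let $d=4$. Rotationally symmetric harmonic functions in four dimensions reduce to planar ones. This was used for quadrature domains in $\mathbb R^4$ by Eremenko and Lundberg [12] and by Karp and Lundberg [16], and we carry the idea over to the sphere. Identify $\mathbb R^2$ with $\mathbb C$, and introduce $z$, $|z|\le1$, by
$$x'=\frac{2z}{1+|z|^2},\qquad |x''|=h(z):=\frac{1-|z|^2}{1+|z|^2}.$$
On $\mathbb T$ we have $z=x'$. The *profile* of an $O(3)$-invariant domain is the part of its $z$-image lying in $|z|<1$.

**Theorem 4.** *Let $d=4$ and $s=2$, and let the charges lie in a closed half of $\mathbb T$.*

(a) *Let $W$ be a hole, and number the charges in it $a_1,\dots,a_n$. There are $t_1,\dots,t_n>0$, a real $\vartheta$, and a real polynomial $T$ of degree at most $2n-2$ with the following properties. The function*
$$R(t):=1+\frac{t\,T(t)}{\prod_{j=1}^n(t-t_j)^2}$$
*satisfies $0\le R<1$ on $(-\infty,0)$. The function*
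$$f(t)=e^{i\vartheta}\,\mathcal B(t)\exp\Big(\frac i\pi\int_{-\infty}^0\frac{\operatorname{artanh}\sqrt{1-R(\tau)}}{\tau-t}\,d\tau\Big)\tag{10}$$
*maps the upper half-plane conformally onto the profile of $W$, and maps the negative axis onto its free boundary. Here either $\mathcal B=1$, or $\mathcal B(t)=(t-t_0)/(t-\bar t_0)$ for a zero $t_0$ of $R$ in the upper half-plane. With $F=F_Q$,*
$$f(t_j)=a_j,\qquad R(t)+\frac{q_j}{F}\,\frac{a_jf(t)}{(a_j-f(t))^2}=O(1)\quad(t\to t_j),\qquad 1\le j\le n.\tag{11}$$

(b) *Conversely, let $R$ and $f$ have this form with $n=m$, and let them satisfy (11) for some $F>0$. Suppose that $f$ maps the half-plane conformally onto a Jordan domain. Suppose that this domain, together with the arc $f((0,\infty))$, is the $z$-image of an $O(3)$-invariant domain $W\subset\mathbb S^4$ bounded by a real-analytic hypersurface. If $4F\,\sigma(\mathbb S^4\setminus W)=3$, then $S_Q=\mathbb S^4\setminus W$.*

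For two charges beyond the range of Theorem 2(a), Theorem 3(c) and part (a) show that the conditions in (b) can be met. Part (b) shows that they determine the support. In this case $T$ has degree at most two.

*Proof.* For an $O(3)$-invariant function $g$, regarded also as a function on a great $2$-sphere through $\mathbb T$, we have
$$\Delta_{\mathbb S^2}(hg)=h\,(\Delta_{\mathbb S^4}-2)g .$$
So $N_4g=0$ exactly when $hg$ is harmonic in $z$. Moreover,
$$h\,|x-a_j|^{-2}=H_j(z):=\tfrac12\operatorname{Re}\frac{a_j+z}{a_j-z}.$$

(a) By the proof of Theorem 3(b), the profile $G$ is a Jordan domain, bounded by an open arc $I\subset\mathbb T$ and a closed free arc $K$. Let $f$ map the upper half-plane conformally onto $G$, with $(0,\infty)$ going to $I$. Put $t_j:=f^{-1}(a_j)$.

The function $H:=h\,(u_Q+F)$ is harmonic in $G$. The difference $H-\sum_{j\le n}q_jH_j$ vanishes on $I$, so it extends harmonically across $I$. Hence $\Phi:=-2z\,\partial_zH/F$ is holomorphic in $G$, and meromorphic and real on $I$. Near $a_j$ it equals
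$$-\frac{q_j}F\,\frac{a_jz}{(a_j-z)^2}+O(1).$$
On $K$, the function $u_Q$ and its gradient vanish. So $\Phi$ is continuous up to $K$, and there
$$\Phi=-2z\,\partial_zh=1-h^2.\tag{12}$$

By the reflection principle, $R:=\Phi\circ f$ is a real rational function. Its only poles are double poles at the $t_j$, and $R(0)=R(\infty)=1$. This gives the form of $R$, its bounds on the negative axis, and (11).

By (12), $\log|f|=-\operatorname{artanh}\sqrt{1-R}$ on the negative axis, while $\log|f|=0$ on the positive axis. A bounded univalent function has no singular inner factor. So the canonical factorization of $f$ is (10). The factor $\mathcal B$ is nontrivial exactly when $0\in G$, and in that case $\Phi(0)=0$.

(b) Use the same notation $G,I,K$. The function $(R\circ f^{-1})/z$ is holomorphic in $G$, so we can define a real harmonic $H$ by
$$2z\,\partial_zH=-F\,R\circ f^{-1}.$$
Since $R$ is real on the positive axis and (11) holds, $H-\sum q_jH_j$ is regular and constant on $I$. Normalize this constant to be $0$. By (10), identity (12) holds on $K$. Hence $\nabla H=F\nabla h$ and $H=Fh$ there.

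Lift $w:=H/h-F$ to $W$. Then $w-Q$ is smooth in $W$. Since $\mathcal I(\sigma)=3/4$, we have $Pw=\nu-C\sigma$ in $W$, where $C=4F/3$. Both $w$ and $\nabla w$ vanish on $\partial W\setminus\mathbb T$. By the Cauchy–Kovalevskaya theorem and unique continuation, $w$ extends analytically across all of $\partial W$.

It remains to prove that $w\ge0$. Write $w=g\circ\pi$. At points of the free arc inside the disc, the Hessian of $g$ has rank at most one, since $\nabla g=0$ along the arc. It is nonnegative there because $\Delta w>0$. By continuity, it is also nonnegative at the endpoints.

Lift $g_{ee}$ to the corresponding domain in $\mathbb S^8$. It satisfies $N_8g_{ee}=0$ off the charges, and at each charge it is either smooth or tends to $+\infty$. The maximum principle gives $g_{ee}\ge0$. Extended by zero, $g$ is locally $C^{1,1}$ in the open disc, hence convex. It vanishes on an open set, so $g\ge0$.

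Thus $w1_W$ is a solution for $(\nu,C)$. Its measure $C\sigma|_{\mathbb S^4\setminus W}$ has mass one, so it equals $\mu_Q$ by Lemma 1. ∎

**Problem.** For $s=d-2$ and $d\ne2,4$, we have no formula for the boundary of a merged hole. For $s=d-4$, we have not determined the support once the caps overlap. It also remains to decide whether optimal $N$-point configurations avoid the caps of Theorem 2(a) when $s=d-4$.
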